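# Complete convergence and the exact coexistence criterion for spatial populations with seed-bank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greven, den Hollander and Oomen established a dichotomy between clustering and coexistence for interacting diffusions with seed-bank. They assumed symmetry and regular variation of the parameters, and a translation invariant ergodic initial law. We remove all of these assumptions. We prove a convergence theorem that is uniform over all initial states, and deduce a description of all invariant laws and their domains of attraction. We give an explicit necessary and sufficient condition for coexistence, valid for arbitrary migration, seed-bank and displacement parameters. We also show that "colour regularity" of the initial law does not suffice for convergence.

## 1. Introduction

### 1.1 The model

Let $G$ be a countably infinite Abelian group and $M$ a finite or countable set of colours, possibly empty. The parameters are:

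- migration rates $a:G\to[0,\infty)$, summable, with $a(0)=0$;
- seed-bank sizes $K_m>0$ and exchange rates $e_m>0$, with $\chi=\sum_mK_me_m<\infty$;
- displacement distributions $a_m$ on $G$;
- a Lipschitz function $g$ on $[0,1]$ with $g(0)=g(1)=0$ and $g>0$ on $(0,1)$.

Put $\rho=\sum_mK_m\le\infty$ and $\|g\|=\max g$. With independent Brownian motions $w_i$, consider
$$
\begin{aligned}
dx_i&=\sum_j a(j-i)(x_j-x_i)\,dt+\sum_{j,m}K_me_m\,a_m(i-j)(y_{j,m}-x_i)\,dt+\sqrt{g(x_i)}\,dw_i,\\
dy_{i,m}&=\sum_j e_m\,a_m(j-i)(x_j-y_{i,m})\,dt .
\end{aligned}\tag{1}
$$
This is Model 3 of [1]. Model 2 is the case $a_m=\delta_0$, and Model 1 has in addition a single colour. Define the *effective kernel*
$$
b(j)=a(j)+\sum_mK_me_m\sum_ka_m(k)a_m(k+j),\qquad |b|=\sum_jb(j)<\infty .
$$
Our only standing assumption is that the support of $b$ generates $G$. This holds whenever $a$ is irreducible.

Let $\mathbb S=G\times(\{A\}\cup M)$, let $\mathcal A=G\times\{A\}$ be the set of active sites, and let $o=(0,A)$. The state $Z=(x,y)$ lies in the compact space $E=[0,1]^{\mathbb S}$, and (1) reads
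$$
dZ_u=(QZ)_u\,dt+1_{\mathcal A}(u)\sqrt{g(Z_u)}\,dw_u,\qquad (Qz)_u=\sum_vq(u,v)(z_v-z_u).
$$
There is a unique strong solution (see Section 3). We denote its semigroup by $S_t$.

The Markov chain $X$ on $\mathbb S$ with jump rates $q(u,v)$ is called a *lineage*. Write $q(u)$ for its total jump rates, $p_t$ for its transition probabilities and $P_t$ for its semigroup. Set
$$
\theta_t(z)=P_tz(o),\qquad I=\int_0^\infty\sum_{v\in\mathcal A}p_t(o,v)^2\,dt .
$$
Thus $\theta_t(z)$ is an explicit weighted average of $z$, and $I$ is the mean time that two independent lineages spend at the same active site.

### 1.2 Previous results

Without seed-bank, Cox and Greven [4] proved for general $g$ on $\mathbb Z^d$ that coexistence holds if and only if the symmetrised migration is transient. They also described the translation invariant equilibria.

With seed-bank, the best results I know are the main theorems of Greven, den Hollander and Oomen [1, §3]. They are restated in [2], which records the criterion also in the form $I<\infty$, and they are applied to the hierarchical group in [3].

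These theorems assert convergence to equilibrium from translation invariant ergodic initial laws $\mu$. When $\rho=\infty$, the law $\mu$ must also be *colour regular*, meaning that $\lim_m\mu(y_{0,m})$ exists. With $\hat a_t$ the symmetrised migration semigroup, the coexistence criterion in Models 1 and 2 is
$$
\int_1^\infty\hat a_t(0,0)\,dt<\infty\quad(\rho<\infty),\qquad
\int_1^\infty t^{-(1-\gamma)/\gamma}\,\hat a_t(0,0)\,dt<\infty\quad(\rho=\infty).\tag{2}
$$
There is an analogue for Model 3. The hypotheses in [1] are:

- $\hat a_t(0,0)$ is regularly varying;
- $a$ is symmetric, except in Model 1;
- if $\rho=\infty$, then $K_m$ and $e_m$ are asymptotic to multiples of $m^{-\alpha}$ and $m^{-\beta}$, with $\gamma=(\alpha+\beta-1)/\beta$ (certain slowly varying corrections are also treated);
- the displacement kernels are symmetric and do not depend on $m$.

An example in [1] shows that (2) can fail for asymmetric migration.

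Results without translation invariance are known in related models by two methods. One is duality, used by Shiga [5] for $g(x)=x(1-x)$ without seed-bank, and by Cox, Klenke and Perkins [6] for systems with a linear-systems duality. The other is $L^2$ contraction for a Lipschitz noise coefficient with small Lipschitz constant, used recently for stochastic heat equations in [7, 8]. Neither covers (1), since no dual is available for general $g$ and $\sqrt g$ need only be Hölder continuous.

### 1.3 New results

**Theorem A (complete convergence).** *There is a weakly continuous family $(\nu_\theta)_{\theta\in[0,1]}$ of invariant laws, translation invariant and with $\nu_\theta(z_u)=\theta$ for all $u$, such that*
$$
\lim_{t\to\infty}\ \sup_{z\in E}\ \big|S_tF(z)-\nu_{\theta_t(z)}(F)\big|=0\qquad\text{for every }F\in C(E).\tag{3}
$$

1. *(Clustering.) If $I=\infty$, then $\nu_\theta=\theta\delta_{\mathbf 1}+(1-\theta)\delta_{\mathbf 0}$.*
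2. *(Coexistence.) If $I<\infty$, then $\theta_t\to\theta$ in $L^2(\nu_\theta)$. In particular $\nu_\theta\{\mathbf 0,\mathbf 1\}=0$ for $0<\theta<1$. Each $\nu_\theta$ is associated. It is also a translation equivariant factor of an i.i.d. field, hence mixing.*

For a law $\pi$ on $[0,1]$, write $\nu_\pi=\int\nu_\theta\,\pi(d\theta)$.

**Corollary 1.** *The invariant laws of (1) are exactly the $\nu_\pi$. In particular, all of them are translation invariant. Let $\mu$ be any law on $E$.*

- *If $I<\infty$, then $\mu S_t$ converges if and only if the law of $\theta_t$ under $\mu$ converges to some $\pi$, and the limit is then $\nu_\pi$. Moreover, $\mu S_t\to\nu_\theta$ if and only if $\theta_t\to\theta$ in $\mu$-probability.*
- *If $I=\infty$, then $\mu S_t\to\nu_\theta$ if and only if $\mu(\theta_t)\to\theta$.*

To my knowledge, the coexistence case of these statements is new for general $g$ even without seed-bank.

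To decide whether $I<\infty$, let $\widehat G$ be the character group of $G$, with Haar probability measure $d\xi$. Define
$$
\Phi(\lambda)=\lambda+\sum_mK_me_m\frac{\lambda}{\lambda+e_m},\qquad
R(\lambda)=\sum_mK_me_m\Big(\frac{\lambda}{\lambda+e_m}\Big)^2,\qquad
\Psi(\xi)=\sum_jb(j)(1-\xi(j)).
$$
The function $\Phi$ is an increasing bijection of $[0,\infty)$. We use three functions of $\xi$:
$$
\eta=\operatorname{Re}\Psi,\qquad \sigma=|\Psi|,\qquad \Lambda=\Phi^{-1}(\sigma).
$$

**Theorem B (exact criterion).** *For all parameters, with absolute implied constants,*
$$
I\asymp\int_{\widehat G}(W_1+W_2)\,d\xi,\qquad
W_1=\int_0^\infty\frac{d\lambda}{(\Phi(\lambda)+\sigma)^2},\qquad
W_2=\frac{\Lambda}{\sigma\,(\eta+R(\Lambda))}.
$$
*Coexistence holds if and only if this integral is finite.*

The term $W_2$ matters only for asymmetric migration.

**Corollary 2 (explicit forms).**

(a) *If $a$ is symmetric and $b_t$ denotes the semigroup of the walk with rates $b$, then coexistence holds if and only if*
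$$\int_0^\infty t\,b_t(0,0)\int_0^1e^{-t\Phi(\lambda)}\,d\lambda\,dt<\infty .$$

(b) *If $\rho<\infty$, then coexistence holds if and only if $\int d\xi/(\eta+R(\sigma))<\infty$.*

(c) *Let $M=\mathbb N$, $K_m\asymp m^{-\alpha}$ and $e_m\asymp m^{-\beta}$, with $\beta>0$ and $\gamma=(\alpha+\beta-1)/\beta>0$. Put $L=\log(2+1/\sigma)$. Coexistence holds if and only if the following function is integrable on $\widehat G$.*

| $\gamma<\frac12$ | $\gamma=\frac12$ | $\frac12<\gamma<1$ | $\gamma=1$ | $1<\gamma<2$ | $\gamma=2$ | $\gamma>2$ |
|---|---|---|---|---|---|---|
| $1$ | $L$ | $\sigma^{1/\gamma-2}$ | $\dfrac1{\sigma+\eta L}$ | $\dfrac1{\eta+\sigma^\gamma}$ | $\dfrac1{\eta+\sigma^2L}$ | $\dfrac1\eta$ |

(d) *Let $G=\mathbb Z^d$, let $b$ have finite second moment, and put $\bar a=\sum_jj\,a(j)$. For an arbitrary seed-bank, coexistence holds exactly in the following cases.*

| | $d=1$ | $d=2$ | $d\ge3$ |
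|---|---|---|---|
| $\bar a=0$ | $\int_0^1\Phi^{-3/2}d\lambda<\infty$ | $\int_0^1\Phi^{-1}d\lambda<\infty$ | always |
| $\bar a\ne0$ | $\int_0^1R^{-1}d\lambda<\infty$ | $\int_0^1R^{-1/2}d\lambda<\infty$ | always |

When $\Phi(\lambda)\asymp\lambda^\gamma$ near $0$, the inner integral in (a) is of order $t^{-1/\gamma}$ for $t\ge1$. This recovers (2) without regular variation. For the seed-banks in (c), part (d) shows that a drift enlarges the coexistence region from $\gamma<2/3$ to $\gamma<1$ on $\mathbb Z$, and from $\gamma<1$ to $\gamma<2$ on $\mathbb Z^2$.

The next result gives the exact boundaries of the "three regimes" of [1, §3.2]. Call $\int d\xi/\eta<\infty$ the *classical condition*. It says that the symmetrisation of $b$ is transient.

**Corollary 3.** *The classical condition always implies coexistence. Now fix $(K_m,e_m)$, take $a_m=\delta_0$, and let $G$ and $a$ vary.*

(a) *The classical condition is necessary for coexistence for all $(G,a)$ if and only if $\sum_mK_m/e_m<\infty$.*

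(b) *It is necessary for all $(G,a)$ with $a$ symmetric if and only if $\rho<\infty$.*

(c) *Coexistence holds for all $(G,a)$ if and only if $\int_0^1\Phi(\lambda)^{-2}d\lambda<\infty$.*

The conditions in (a) and (b) say that the wake-up time has finite variance and finite mean, respectively.

Section 7 treats ergodic initial laws. It includes a counterexample to the convergence statement of [1, §3.2] for $\rho=\infty$.

The main new tool is the inequality in Lemma 4. The coupling by common noise and the comparison used in the clustering case come from [4].

## 2. Lineages

Active sites have jump rate $|b|$, and every jump from a dormant site lands in $\mathcal A$. So the lineage does not explode, and its expected number of jumps up to time $T$ is
$$
\int_0^T\sum_vp_t(u,v)q(v)\,dt\le1+2|b|T.\tag{4}
$$

We use the Choquet–Deny theorem [9] in the following form. Let $\varpi$ be a probability measure on a locally compact Abelian group whose support generates the group. Then every bounded continuous $h$ with $h(x)=\int h(x+y)\,\varpi(dy)$ for all $x$ is constant.

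**Lemma 1.** *For all $u,v\in\mathbb S$ and $\ell\ge0$, we have $\|p_{t-\ell}(v,\cdot)-p_t(u,\cdot)\|_1\to0$ as $t\to\infty$.*

*Proof.* Otherwise there are $\delta>0$, $t_n\to\infty$ and functions $|f_n|\le1$ such that $h_n(t,\cdot)=P_{t_n+t}f_n$ satisfies $|h_n(-\ell,v)-h_n(0,u)|\ge\delta$.

The backward equation gives $|\partial_th_n(t,u')|\le2q(u')$ for every site $u'$. Hence a subsequence converges pointwise to a bounded continuous function $h$ on $\mathbb R\times\mathbb S$, and $h(t+s,\cdot)=P_sh(t,\cdot)$ for $s\ge0$. Thus $s\mapsto h(t-s,X_s)$ is a bounded martingale.

Let $\zeta$ be the time of the first jump that lands in $\mathcal A$. Optional stopping gives
$$h(t,u')=\mathbf E_{u'}\,h(t-\zeta,X_\zeta).$$
On $\mathbb R\times\mathcal A\cong\mathbb R\times G$ this is a convolution equation. The law of $(-\zeta,X_\zeta)$ under $\mathbf P_o$ has support $(-\infty,0]\times\operatorname{supp}b$, which generates $\mathbb R\times G$. So $h$ is constant on $\mathbb R\times\mathcal A$, and then everywhere by the same identity. This contradicts $|h(-\ell,v)-h(0,u)|\ge\delta$. ∎

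For independent lineages $X,X'$, put
$$
J_t=\int_0^t1\{X_s=X'_s\in\mathcal A\}\,ds,\qquad H_r(u)=\int_r^\infty\sum_{v\in\mathcal A}p_t(u,v)^2\,dt .
$$

**Lemma 2.** *If $I=\infty$, then $J_\infty=\infty$ almost surely from every pair of starting sites. If $I<\infty$, then $H_r\le I$, and $H_r\to0$ pointwise as $r\to\infty$.*

*Proof.* The difference of the two positions, together with the two labels, is a Markov chain on $G\times(\{A\}\cup M)^2$. From $(k,A,A)$ it can reach $(k\pm j,A,A)$ for each $j\in\operatorname{supp}b$. Every state leads to, and can be reached from, a state with labels $(A,A)$. So the chain is irreducible.

The variable $J_\infty$ is the total time this chain spends at $(0,A,A)$, and $I$ is the mean of $J_\infty$ when the chain starts there. If $I=\infty$, the chain is recurrent. If $I<\infty$, the strong Markov property gives $H_0(u)=\mathbf E_{u,u}J_\infty\le I$. ∎

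**Lemma 3.** *Let $Y_u$, $u\in\mathbb S$, be continuous adapted processes with $|Y_u|\le1$ and*
$$dY_u=\big((QY)_u-D_u\big)dt+\phi_u\,dw_u,\qquad 0\le D_u\le q(u),\qquad \phi_u^2\le\|g\|1_{\mathcal A}(u).$$
*Then for $0\le t\le T$,*
$$
P_{T-t}Y(t)(u)=P_TY(0)(u)-\int_0^tP_{T-s}D(s)(u)\,ds+\sum_{v\in\mathcal A}\int_0^tp_{T-s}(u,v)\phi_v(s)\,dw_v(s).
$$
*In particular, if $D=0$, then $\mathbb EY_u(t)=\mathbb EP_tY(0)(u)$ and*
$$
\mathbb E\big|P_rY(s)(u)-P_{r+s}Y(0)(u)\big|^2\le\|g\|H_r(u).\tag{5}
$$

*Proof.* Apply the product rule to $p_{T-t}(u,v)Y_v(t)$ and sum over $v$. By (4), the finite variation terms converge absolutely. The terms containing $Q$ cancel by the forward equation. The stochastic integrals converge in $L^2$ because $\sum_vp_t(u,v)^2\le1$. Itô's isometry with $T=r+s$ and $t=s$ gives (5). ∎

## 3. Synchronisation

Let $Z,Z'$ be solutions of (1) driven by the same Brownian motions, with arbitrary, possibly random, initial states. Put
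$$\Delta=Z-Z',\qquad f_t(u)=\mathbb E\,\Delta_u^+(t).$$
The next lemma says that if $\Delta^+$ and $\Delta^-$ overlap after smoothing, then a corresponding amount of $\Delta^+$ is destroyed.

**Lemma 4 (annihilation inequality).** *For all $r,s\ge0$ and $u\in\mathbb S$,*
$$
0\le\mathbb E\big[P_r\Delta^+(s)(u)\cdot P_r\Delta^-(s)(u)\big]\le P_rf_s(u)-f_{s+r}(u).\tag{6}
$$

*Proof.* The noise coefficient of $\Delta_u$ is $\phi_u=1_{\mathcal A}(u)\big(\sqrt{g(Z_u)}-\sqrt{g(Z'_u)}\big)$. It satisfies
$$\phi_u^2\le|g(Z_u)-g(Z_u')|\le\min\big(\|g\|,\operatorname{Lip}(g)|\Delta_u|\big).$$
Hence $\int_0^t1_{\{\Delta_u>0\}}\Delta_u^{-1}\,d\langle\Delta_u\rangle<\infty$, which implies that the local time of $\Delta_u$ at $0$ vanishes [10, Lemma IX.3.3]. By Tanaka's formula, $d\Delta_u^+=1_{\{\Delta_u>0\}}d\Delta_u$. Since $\Delta^-=\Delta^+-\Delta$, we obtain
$$
\begin{aligned}
d\Delta_u^+&=\big((Q\Delta^+)_u-D_u\big)dt+1_{\{\Delta_u>0\}}\phi_u\,dw_u,\\
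d\Delta_u^-&=\big((Q\Delta^-)_u-D_u\big)dt-1_{\{\Delta_u\le0\}}\phi_u\,dw_u,
\end{aligned}
$$
where
$$D_u=\sum_vq(u,v)\big(\Delta_v^+-1_{\{\Delta_u>0\}}\Delta_v\big).$$
Each bracket equals $\Delta_v^+$ or $\Delta_v^-$, so $0\le D_u\le q(u)$.

Put $T=s+r$ and $U_t^\pm=P_{T-t}\Delta^\pm(t)(u)$. By Lemma 3, $dU^\pm=-dC+dN^\pm$, with the same nondecreasing process $C$ for both signs and with square integrable martingales $N^\pm$. The two indicators above have product zero, so $\langle N^+,N^-\rangle=0$. Also $U^++U^-\le1$ and $U_T^+U_T^-=0$. The product rule gives
$$
\mathbb E[U_s^+U_s^-]=\mathbb E\int_s^T(U^++U^-)\,dC\le\mathbb E[C_T-C_s]=\mathbb EU_s^+-\mathbb EU_T^+ .
$$
This is (6). ∎

In particular $f_r\le P_rf_0$. Exchanging $Z$ and $Z'$ and adding, we get
$$
\mathbb E|\Delta_u(t)|\le \mathbb E\,P_t|\Delta(0)|(u).\tag{7}
$$

**Well-posedness and association.** These are treated in [1]. We include the standard argument, since we allow unbounded $e_m$.

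Alternate, on time intervals of length $1/n$, the flow $z\mapsto P_{2t}z$ and the independent diffusions $dx_i=\sqrt{2g(x_i)}\,dw_i$. Each coordinate has bounded coefficients, so these processes are tight. The functions $z\mapsto(Qz)_u$ and $g$ are continuous, so every limit solves the martingale problem for (1). Inequality (7) gives pathwise uniqueness, hence a unique strong solution by the Yamada–Watanabe theorem. It also gives the Feller property.

Both steps of the scheme preserve association. The first is an increasing map. The second is a product of stochastically monotone kernels on $[0,1]$, so it can be realised as an increasing function of the current state and of independent uniform variables. These operations, and weak limits, preserve association [11]. Hence $\delta_zS_t$ is associated for every $z$ and $t$.

**Proposition 5 (uniform synchronisation).** *Let $I<\infty$. For each $u$ there is a function $\varepsilon_u(T)$, tending to $0$ as $T\to\infty$ and not depending on the initial states, such that*
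$$
\mathbb E|\Delta_u(T)|\le\mathbb E\big|P_T\Delta(0)(u)\big|+\varepsilon_u(T).
$$

Compared with (7), the absolute value is now outside $P_T$.

*Proof.* Fix $u$ and $n$. By Lemma 2 and dominated convergence, we can choose successively $0=t_0<t_1<\dots<t_n$ with
$$
\|g\|\,P_{t_{k-1}}H_{t_k-t_{k-1}}(u)\le1/n\qquad(1\le k\le n).\tag{8}
$$
These times do not depend on the solutions.

For $T\ge t_n$, put $\Gamma_k=P_{t_k}f_{T-t_k}(u)$. By (6),
$$f_T(u)=\Gamma_0\le\Gamma_1\le\dots\le\Gamma_n\le1 .$$
Choose $k$ with $\Gamma_k-\Gamma_{k-1}\le1/n$, and set
$$\ell=t_{k-1},\qquad r=t_k-t_{k-1},\qquad s=T-t_k,\qquad U^\pm(v)=P_r\Delta^\pm(s)(v).$$
For $c,d\ge0$ we have $c=(c-d)^++\min(c,d)\le(c-d)^++\sqrt{cd}$. Since $r+s=T-\ell$, this gives
$$
U^+(v)\le\big(P_{T-\ell}\Delta(0)(v)\big)^++\big|P_r\Delta(s)(v)-P_{r+s}\Delta(0)(v)\big|+\sqrt{U^+(v)U^-(v)} .
$$

Take expectations and average over $v$ with weights $p_\ell(u,v)$. The left side becomes $\Gamma_k$. By Jensen's inequality, (5) applied to $\Delta$, and (8), the second term on the right contributes at most $n^{-1/2}$. By Jensen's inequality and (6), the third contributes at most $(\Gamma_k-\Gamma_{k-1})^{1/2}\le n^{-1/2}$. Therefore
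$$
f_T(u)\le\mathbb E\big(P_T\Delta(0)(u)\big)^++\frac2{\sqrt n}+\max_{\ell\in\{t_0,\dots,t_{n-1}\}}\sum_vp_\ell(u,v)\,\|p_{T-\ell}(v,\cdot)-p_T(u,\cdot)\|_1 .
$$
The last term does not depend on the solutions. It tends to $0$ as $T\to\infty$, by Lemma 1 and dominated convergence. Add the same bound with $Z$ and $Z'$ exchanged. Since $n$ is arbitrary, the claim follows. ∎

## 4. Proofs of Theorem A and Corollary 1

**The case $I<\infty$.** We use the standard pull-back construction, as in [8]. Extend the Brownian motions to all real times. Let $Z^{z,T}$ be the state at time $0$ of the solution started from $z$ at time $-T$. We write $\theta$ also for the constant configuration with value $\theta$.

Let $T'>T$. By (5), the state $Y$ at time $-T$ of the solution started from $\theta$ at time $-T'$ satisfies $\mathbb E|P_TY(u)-\theta|^2\le\|g\|H_T(u)$. Proposition 5 on the interval $[-T,0]$ gives
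$$
\mathbb E\big|Z_u^{\theta,T'}-Z_u^{\theta,T}\big|\le\sqrt{\|g\|H_T(u)}+\varepsilon_u(T).\tag{9}
$$
So $Z^{\theta,T}$ converges coordinatewise in $L^1$ to a limit $\Xi^\theta$. Let $\nu_\theta$ be its law.

Since $\nu_\theta=\lim_T\delta_\theta S_T$, it is invariant by the Feller property, it is associated, and all its coordinates have mean $\theta$. By (7), $\mathbb E|\Xi_u^\theta-\Xi_u^{\theta'}|\le|\theta-\theta'|$, so $\nu_\theta$ is continuous in $\theta$. By strong uniqueness, $\Xi^\theta$ is a translation equivariant function of the i.i.d. family $(w_i)_{i\in G}$.

By (5), $\mathbb E|\theta_t(Z^{\theta,T})-\theta|^2\le\|g\|H_t(o)$. Letting $T\to\infty$ gives
$$\nu_\theta\big(|\theta_t-\theta|^2\big)\le\|g\|H_t(o)\longrightarrow0\qquad(t\to\infty).$$

Finally, apply Proposition 5 to the initial states $z$ and the constant $\theta_T(z)$, and use (9) with $T'\to\infty$. This yields
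$$
\sup_{z\in E}\mathbb E\big|Z_u^{z,T}-\Xi_u^{\theta_T(z)}\big|\le\|p_T(u,\cdot)-p_T(o,\cdot)\|_1+\sqrt{\|g\|H_T(u)}+2\varepsilon_u(T)\longrightarrow0 .
$$
This proves (3) for Lipschitz functions of finitely many coordinates, and these are dense in $C(E)$.

**The case $I=\infty$.** Fix $\epsilon\in(0,\frac14)$ and let $c=\min\{g(x):x(1-x)\ge\epsilon\}>0$. Then $g(x)\ge c\,(x(1-x)-\epsilon)$ on $[0,1]$.

Put $V_t(u,v)=\mathbb E_z[Z_u(t)(1-Z_v(t))]$, and let $Q^{(2)}$ be the generator of two independent lineages. Itô's formula gives
$$
\partial_tV_t=Q^{(2)}V_t-1_{\{u=v\in\mathcal A\}}\mathbb E_zg(Z_u(t))\le Q^{(2)}V_t-c\,1_{\{u=v\in\mathcal A\}}(V_t-\epsilon).
$$
Hence $s\mapsto e^{-cJ_s}\big(V_{t-s}(X_s,X'_s)-\epsilon\big)$ is a bounded local submartingale on $[0,t]$, and so a submartingale. Therefore
$$V_t(u,v)\le\epsilon+\mathbf E_{u,v}e^{-cJ_t}.$$
By Lemma 2, and since $\epsilon$ is arbitrary, $V_t(u,v)\to0$ uniformly in $z$.

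Suppose that $t_n\to\infty$, $\theta_{t_n}(z_n)\to\theta$ and $\delta_{z_n}S_{t_n}\to\nu$. Then $\nu(z_u(1-z_v))=0$ for all $u,v$, and $\nu(z_o)=\theta$. Thus $\nu=\theta\delta_{\mathbf 1}+(1-\theta)\delta_{\mathbf 0}$. By compactness, (3) follows. ∎

**Proof of Corollary 1.** Let $\pi_t$ be the law of $\theta_t$ under $\mu$. Integrating (3) gives
$$\mu S_t(F)-\nu_{\pi_t}(F)\to0\qquad(F\in C(E)).$$
The map $\pi\mapsto\nu_\pi$ is continuous on a compact space. If $\mu$ is invariant, then $\mu=\nu_\pi$ for any limit point $\pi$ of $(\pi_t)$. Conversely, every $\nu_\pi$ is invariant.

If $I<\infty$, the law of $\theta_t$ under $\nu_\pi$ converges to $\pi$. So $\pi\mapsto\nu_\pi$ is injective, hence a homeomorphism onto its compact image. This gives the first assertion about $\mu S_t$. If $I=\infty$, then $\nu_{\pi_t}=\nu_{\mu(\theta_t)}$, which gives the second. ∎

## 5. Proof of Theorem B

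All implied constants in this section are absolute. The trivial character has Haar measure zero, and $\eta(\xi)>0$ for every other $\xi$. Fix such a $\xi$.

**Step 1: transforms.** Put $\varphi_t=\sum_kp_t(o,(k,A))\xi(k)$ and $c_m=|\sum_ja_m(j)\xi(j)|^2\in[0,1]$. Let $\tilde\varphi(\lambda)$ be the Laplace transform of $\varphi$, for $\operatorname{Re}\lambda>0$. Decomposing at the first jump that lands in $\mathcal A$, as in the Montroll–Weiss formula [12], gives
$$
(\lambda+|b|)\,\tilde\varphi(\lambda)=1+\Big(\sum_ja(j)\xi(j)+\sum_mK_me_mc_m\frac{e_m}{\lambda+e_m}\Big)\tilde\varphi(\lambda).
$$
Thus $\tilde\varphi=1/\mathcal D$, where
$$
\mathcal D(\lambda)=\Psi+\lambda+\sum_mK_me_mc_m\frac\lambda{\lambda+e_m}.
$$
On $\operatorname{Re}\lambda\ge0$ this function is continuous, with $\operatorname{Re}\mathcal D\ge\eta$ and $|\mathcal D(\lambda)-\lambda|\le2|b|$. Apply Plancherel's theorem to $e^{-\epsilon t}\varphi_t$ and let $\epsilon\downarrow0$. Monotone and dominated convergence give
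$$
\int_0^\infty|\varphi_t|^2dt=\frac1{2\pi}\int_{\mathbb R}\frac{d\omega}{|\mathcal D(i\omega)|^2}.
$$
By Parseval's identity on $G$, the integral of the left side over $\xi$ is $I$.

For $\operatorname{Re}\lambda\ge0$,
$$
|\Phi(\lambda)+\Psi-\mathcal D(\lambda)|\le\sum_mK_me_m(1-c_m)\le\eta\le\min\big(|\mathcal D(\lambda)|,|\Phi(\lambda)+\Psi|\big).
$$
So $|\mathcal D|$ and $|\Phi+\Psi|$ agree within a factor $2$, and
$$
I\asymp\int_{\widehat G}\int_{\mathbb R}\frac{d\omega\,d\xi}{|\Phi(i\omega)+\Psi(\xi)|^2}.
$$

**Step 2: passage to real arguments.** For $\lambda,e>0$,
$$
\frac{i\lambda}{i\lambda+e}=\frac{\lambda^2+ie\lambda}{\lambda^2+e^2},\qquad
\frac{e\lambda}{\lambda^2+e^2}-\frac\lambda{\lambda+e}=\frac{\lambda^2}{\lambda^2+e^2}\cdot\frac{e-\lambda}{e+\lambda}.
$$
Summing over colours gives
$$R(\lambda)\le\operatorname{Re}\Phi(i\lambda)\le2R(\lambda),\qquad|\operatorname{Im}\Phi(i\lambda)-\Phi(\lambda)|\le2R(\lambda).$$
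Also $\Phi(-i\lambda)=\overline{\Phi(i\lambda)}$ and $0\le\sigma-|\operatorname{Im}\Psi|\le\eta$. Hence the smaller of the two numbers $|\Phi(\pm i\lambda)+\Psi|$ is comparable to
$$N(\lambda)=\eta+R(\lambda)+|\Phi(\lambda)-\sigma| .$$
Consequently,
$$
I\asymp\int_{\widehat G}\int_0^\infty\frac{d\lambda\,d\xi}{N(\lambda)^2}.\tag{10}
$$

**Step 3: the integral in $\lambda$.** The following facts hold term by term. The function $\Phi$ is concave, $R$ is nondecreasing, $R(\lambda)/\lambda^2$ is nonincreasing, and
$$
\lambda\Phi'(\lambda)=\Phi(\lambda)-R(\lambda),\qquad 0\le R\le\Phi .
$$
In particular $N\le2(\Phi+\sigma)$. Recall that $\Phi(\Lambda)=\sigma$. We distinguish three ranges.

If $\lambda\ge2\Lambda$, then
$$\Phi(\lambda)-\sigma\ge\tfrac12\lambda\Phi'(\lambda)=\tfrac12(\Phi(\lambda)-R(\lambda)).$$
So $N\ge\Phi/2\ge(\Phi+\sigma)/4$.

If $\lambda\le\Lambda/2$, then
$$\sigma-\Phi(\lambda)\ge\lambda\Phi'(2\lambda)=\tfrac12\big(\Phi(2\lambda)-R(2\lambda)\big)\ge\tfrac12\Phi(\lambda)-2R(\lambda).$$
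So $\Phi\le4N$ and $\Phi+\sigma\le9N$.

If $\Lambda/2\le\lambda\le2\Lambda$, the mean value theorem gives $\zeta$ between $\lambda$ and $\Lambda$ with
$$
|\Phi(\lambda)-\sigma|=|\lambda-\Lambda|\frac{\Phi(\zeta)}\zeta-\frac{|\lambda-\Lambda|}\zeta R(\zeta).
$$
Here $\Phi(\zeta)/\zeta\asymp\sigma/\Lambda$, $|\lambda-\Lambda|\le\zeta$, and $R(\zeta)\asymp R(\lambda)\asymp R(\Lambda)$. Hence
$$N(\lambda)\asymp\eta+R(\Lambda)+\frac\sigma\Lambda|\lambda-\Lambda| .$$
Since $\eta+R(\Lambda)\le2\sigma$, the integral of $N^{-2}$ over this range is comparable to $W_2$. The contribution of the same range to $W_1$ is at most $2\Lambda/\sigma^2\le4W_2$.

Together these estimates give $\int_0^\infty N^{-2}d\lambda\asymp W_1+W_2$. With (10), this proves Theorem B. ∎

## 6. Proofs of Corollaries 2 and 3

Constants may now depend on the parameters. We have $\sigma\le2|b|$, and the range $\lambda\ge1$ contributes at most $1$ to $W_1$. Since $W_1\ge\Lambda/(4\sigma^2)$,
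$$
W_2\le\frac{4\sigma}{\eta+R(\Lambda)}\,W_1.\tag{11}
$$
Since $\Phi(\lambda)\ge\lambda$, we also have $W_1\le1/\sigma\le1/\eta$ and $W_2\le1/\eta$. So the classical condition implies coexistence.

**Proof of Corollary 2.**

(a) Here $\Psi=\eta=\sigma$, so (11) lets us drop $W_2$. The claim follows from Tonelli's theorem and the identities
$$(\Phi+\Psi)^{-2}=\int_0^\infty te^{-t(\Phi+\Psi)}dt,\qquad\int e^{-t\Psi}d\xi=b_t(0,0).$$

(b) Here $\lambda\le\Phi(\lambda)\le(1+\rho)\lambda$. Thus $\Lambda\asymp\sigma$ and $W_2\asymp1/(\eta+R(\sigma))$, while $W_1\asymp1/\sigma\lesssim W_2$.

(c) For $k=1,2$ and small $\lambda$, split the sum at $m=\lambda^{-1/\beta}$:
$$
\sum_mK_me_m\Big(\frac\lambda{\lambda+e_m}\Big)^k\asymp\sum_mm^{-1-\beta\gamma}\min(1,\lambda m^\beta)^k\asymp
\begin{cases}\lambda^{\min(\gamma,k)},&\gamma\ne k,\\ \lambda^k\log(1/\lambda),&\gamma=k.\end{cases}
$$
If $\gamma<1$, then $R\asymp\Phi\asymp\lambda^\gamma$ near $0$. By (11) we may drop $W_2$, and evaluating $\int_0^1(\lambda^\gamma+\sigma)^{-2}d\lambda$ gives the first three entries.

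If $\gamma=1$, then $R(\Lambda)\asymp\Lambda\asymp\sigma/L$. So $W_2\asymp1/(\sigma+\eta L)$, and $W_1\asymp1/(\sigma L)\lesssim W_2$.

If $\gamma>1$, then $\rho<\infty$ and (b) applies. For $\gamma>2$ we also use
$$\sigma^2\le2|b|\,\eta,\tag{12}$$
which follows from Cauchy–Schwarz and $|1-\xi(j)|^2=2\operatorname{Re}(1-\xi(j))$.

(d) On $[-\pi,\pi]^d$ we have $\eta\asymp|\xi|^2$ and $\sigma=|\bar a\cdot\xi|+O(|\xi|^2)$. For $d\ge3$ the classical condition holds. Let $d\le2$.

If $\bar a=0$, then $\sigma\asymp\eta$ and we may drop $W_2$. For $\lambda\le1$ we have $\int(\Phi(\lambda)+|\xi|^2)^{-2}d\xi\asymp\Phi(\lambda)^{d/2-2}$, which gives the first row.

Let $\bar a\ne0$. If $M=\emptyset$, then $R=0$ and (b) gives clustering. Otherwise use (10), in orthonormal coordinates $\xi=(\xi_1,\xi')$ with $\bar a\cdot\xi=|\bar a|\xi_1$. Only a neighbourhood of $(\lambda,\xi)=(0,0)$ matters, because elsewhere $N$ is bounded below by a positive constant and by $\lambda-2|b|$.

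For $\lambda\le1$, Cauchy–Schwarz and $R(\lambda)\ge R(1)\lambda^2$ give $\Phi^2\le2\lambda^2+2\chi R\lesssim R$. Hence $\xi_1^2\lesssim\big|\Phi-|\bar a||\xi_1|\big|+R$, and
$$
N\asymp|\xi'|^2+R(\lambda)+\big|\Phi(\lambda)-|\bar a||\xi_1|\big| .
$$
For small $\lambda$, the integral of $N^{-2}$ over $|\xi_1|\le1$ is therefore comparable to $(|\xi'|^2+R(\lambda))^{-1}$. For $d=1$ this is $R(\lambda)^{-1}$. For $d=2$, its integral over $|\xi'|\le1$ is comparable to $R(\lambda)^{-1/2}$. ∎

The examples needed for Corollary 3 are hierarchical random walks.

**Lemma 6.** *Let $U,V$ be positive functions on $(0,1]$ with $U(s)\to\infty$ and $V(s)/U(s)\to0$ as $s\downarrow0$. There is a symmetric irreducible kernel $a$ on $G_0=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$ such that $\Psi_0(\xi)=\sum_ja(j)(1-\xi(j))$ satisfies*
$$\int U(\Psi_0)\,d\xi=\infty,\qquad\int V(\Psi_0)\,d\xi<\infty .$$

*Proof.* Choose $r_j\downarrow0$ in $(0,1]$ with $V(r_j)\le2^{-j}U(r_j)$ and such that $k_j=\lfloor\log_2U(r_j)\rfloor$ is positive and strictly increasing. Put $s_k=r_j$ for $k_j\le k<k_{j+1}$, and $s_k=r_1$ for $k<k_1$.

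For each $n$, let the walk add, at rate $s_n-s_{n+1}$, a uniform element of the subgroup formed by the first $n$ coordinates. Then $\Psi_0(\xi)=s_k$, where $k$ is the first coordinate on which $\xi$ is nontrivial. This event has Haar measure $2^{-k}$. So for $j\ge2$ the set $\{\Psi_0=r_j\}$ has measure between $1/U(r_j)$ and $4/U(r_j)$. Both claims follow. ∎

**Proof of Corollary 3.** Write $W_1(s)=\int_0^\infty(\Phi(\lambda)+s)^{-2}d\lambda$. We prove (b) first.

(b) If $\rho<\infty$ and $a$ is symmetric, then $R(\sigma)\lesssim\sigma=\eta$, and Corollary 2(b) reduces to the classical condition.

If $\rho=\infty$, then $\Phi(\lambda)/\lambda\to\infty$ as $\lambda\downarrow0$. By dominated convergence,
$$sW_1(s)=\int_0^\infty\big(1+\Phi(sy)/s\big)^{-2}dy\to0\qquad(s\downarrow0).$$
Apply Lemma 6 with $U(s)=1/s$ and $V=W_1$. By (11), the resulting kernel gives coexistence, and it violates the classical condition.

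(a) If $\sum K_m/e_m<\infty$, then $\rho^2\le\chi\sum K_m/e_m<\infty$. By (12), $R(\sigma)\le\sigma^2\sum K_m/e_m\lesssim\eta$. So Corollary 2(b) reduces to the classical condition.

Suppose that $\sum K_m/e_m=\infty$. By (b) we may assume $\rho<\infty$. On $\mathbb Z\times G_0$, let the first coordinate jump by $+1$ at rate $2$ and by $-1$ at rate $1$. Let the second coordinate move independently as in Lemma 6. With $x\in[-\pi,\pi]$ dual to the first coordinate, we have $\eta\asymp x^2+\Psi_0$ and $\sigma\ge c|x|$ for an absolute constant $c>0$. Take
$$
U(s)=\int_{-\pi}^\pi\frac{dx}{x^2+s}\asymp s^{-1/2},\qquad V(s)=\int_{-\pi}^\pi\frac{dx}{x^2+s+R(c|x|)}.
$$
As $\lambda\downarrow0$, we have $R(\lambda)/\lambda^2\to\sum K_m/e_m=\infty$. The substitution $x=\sqrt s\,y$ and dominated convergence give $\sqrt s\,V(s)\to0$. Lemma 6 and Corollary 2(b) now give coexistence without the classical condition.

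(c) The tangent to $\Phi$ at $\Lambda$ gives $\Phi(\lambda)\le R(\Lambda)+\lambda\sigma/\Lambda$. Hence $W_2\le\int_0^\infty\Phi^{-2}d\lambda$, and clearly the same bound holds for $W_1$. So if $\int_0^1\Phi^{-2}d\lambda<\infty$, coexistence always holds. Otherwise $W_1(s)\to\infty$ as $s\downarrow0$, and Lemma 6 with $U=W_1$ and $V=1$ gives a kernel with clustering. ∎

## 7. Ergodic initial laws and colour regularity

**Proposition 7.**

(a) *Let $\rho<\infty$, and let $\mu$ be translation invariant and ergodic. Then $\mu S_t\to\nu_\theta$, where $\theta=\mu\big(x_0+\sum_mK_my_{0,m}\big)/(1+\rho)$.*

(b) *Let $\rho=\infty$ and $M=\mathbb N$. Let $\mu$ be translation invariant, with*
$$\inf_{B}\ \limsup_{m\to\infty}\ \mu\Big(\Big|\frac1{|B|}\sum_{j\in B}y_{j,m}-\theta\Big|\Big)=0,$$
*where $B$ ranges over the finite nonempty subsets of $G$. Then $\mu S_t\to\nu_\theta$.*

(c) *Let $\rho=\infty$, $M=\mathbb N$ and $G=\mathbb Z^d$. There is a translation invariant mixing law $\mu$, with $\mu(z_u)=\frac12$ for all $u$, such that $\mu S_{t_k}\to\frac12(\delta_{\mathbf 0}+\delta_{\mathbf 1})$ along some sequence $t_k\to\infty$.*

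*Proof.* Let $\kappa_t(c)=p_t(o,G\times\{c\})$. The label of a lineage is an irreducible recurrent chain with reversible measure $(1,(K_m))$. If $\rho<\infty$, then $\kappa_t$ converges in $\ell^1$ to the normalisation of this measure. If $\rho=\infty$, then $\kappa_t(c)\to0$ for each $c$.

By Lemma 1, $\theta_t(z)-|B|^{-1}\sum_{j\in B}P_tz(j,A)\to0$ uniformly in $z$. So for translation invariant $\mu$ and any constants $\vartheta_c\in[0,1]$,
$$
\limsup_{t\to\infty}\mu\Big(\Big|\theta_t-\sum_c\kappa_t(c)\vartheta_c\Big|\Big)\le\limsup_{t\to\infty}\sum_c\kappa_t(c)\,\mu\Big(\Big|\frac1{|B|}\sum_{j\in B}z_{(j,c)}-\vartheta_c\Big|\Big).
$$
For (a), take $\vartheta_c=\mu(z_{(0,c)})$, let $B$ run through a Følner sequence, and use the mean ergodic theorem. For (b), take $\vartheta_c=\theta$. In both cases $\theta_t\to\theta$ in $L^1(\mu)$, and Corollary 1 applies.

For (c), use $\kappa_t(c)\to0$ to choose successively times $t_k\to\infty$, integers $1=m_0<m_1<\cdots$ and finite sets $B_k\subset\mathbb Z^d$ with
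$$p_{t_k}\big(o,\,B_k\times[m_{k-1},m_k)\big)\ge1-1/k .$$
Let $(N_{j,k})$ be i.i.d. standard Gaussian variables, and set
$$Y_i^{(k)}=1\Big\{\sum_{|j-i|_\infty\le L_k}N_{j,k}>0\Big\}.$$
As $L_k\to\infty$, the correlation between any two of the sums with $i\in B_k$ tends to $1$. So we can choose $L_k$ such that $Y^{(k)}$ is constant on $B_k$ with probability at least $1-1/k$.

Let $\mu$ be the law of the configuration with $x_i=\frac12$ and $y_{i,m}=Y_i^{(k)}$ for $m_{k-1}\le m<m_k$. It is a factor of an i.i.d. field, hence mixing, and all its means are $\frac12$. With probability at least $1-1/k$, the variable $\theta_{t_k}$ lies within $1/k$ of $\{0,1\}$. Its mean is $\frac12$, so its law tends to $\frac12(\delta_0+\delta_1)$. Now apply (3), noting that $\nu_0=\delta_{\mathbf 0}$ and $\nu_1=\delta_{\mathbf 1}$. ∎

The law in (c) is ergodic and colour regular. Yet when $I<\infty$, it is not attracted to $\nu_{1/2}$. An example is simple random walk on $\mathbb Z^3$ with $K_m=1$, $e_m=m^{-2}$ and no displacement.

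So the convergence assertion for $\rho=\infty$ in [1, §3.2] needs a stronger hypothesis in the coexistence regime. The gap is in [1, §6.3.2, Step 1], where the limit $t\to\infty$ is taken colour by colour although the weights $\kappa_t$ escape to infinity. Proposition 7(b) gives a sufficient replacement for colour regularity, and Corollary 1 gives the necessary and sufficient one.
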